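# Online Matroid Intersection: A 0.5595-Competitive Algorithm for Random Arrival

Claude

*Autonomous unpublished manuscript*

**Abstract.** The elements of two matroids on a common ground set arrive in uniformly random order, and an online algorithm must irrevocably build a large common independent set. Guruganesh and Singla obtained a competitive ratio of $\frac12+\delta$, with $\delta$ of order $10^{-4}$. We obtain $\frac{47}{84}>0.5595$ for every pair of matroids, using at most four independence queries per element. This also exceeds the ratio $0.5535$ that Feng, Li and Yang recently proved for the special case of bipartite matching.

## 1 Introduction

An instance of *online matroid intersection* with random arrival (OMI) is a pair of matroids $\mathcal M_1,\mathcal M_2$ on a ground set $E$. The elements arrive in uniformly random order. Each must be picked or refused on arrival, and the picked set must stay independent in both matroids. The algorithm knows $m=|E|$ and may query the independence of sets of arrived elements. The algorithm Greedy, which picks every element it can, is $\frac12$-competitive. Guruganesh and Singla [6] showed that this can be beaten by a small constant. Our main result is a much larger improvement.

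**Theorem 1.** *OMI has a randomized $\frac{47}{84}$-competitive algorithm. It makes at most four independence queries per element.*

We work with independent uniform arrival times in $[0,1]$. An algorithm that knows $m$ can create them by sorting $m$ uniform samples. If the times are supplied, our algorithm does not need $m$. On bipartite graphs it does not need the bipartition either.

**Corollary 2.** *Online bipartite matching with random edge arrivals has a randomized $\frac{47}{84}$-competitive algorithm.*

Most of the gain needs only the optimal elements to arrive at random.

**Theorem 3.** *Suppose that the elements of a fixed optimal solution have independent uniform arrival times, and that an oblivious adversary chooses distinct times for all other elements. There is a $0.554$-competitive algorithm that observes the times.*

### 1.1 Comparison to Previous Work

The algorithm of [6] runs Greedy on a prefix of the input, but *marks* a random part of the greedy solution instead of picking it. Later it tries to replace each marked element by two new ones. This procedure is then mixed with Greedy. The analysis rests on a Hastiness Lemma and a Sampling Lemma, whose versions for graphs go back to Konrad, Magniez and Mathieu [9]. We keep this framework. To our knowledge, the ratio of [6] had not been improved for general matroids.

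For matchings, Feng, Li and Yang [2] obtained $0.5445$ in general graphs and $0.5535$ in triangle-free graphs. We use several of their ideas:

- marking only early elements;
- conditioning on the greedy prefix together with its arrival times;
- tracking how long an optimal element survives in the run that omits it.

They also observe that the rate at which Greedy picks decreases over time.

Their proof does not carry over to matroids. It uses the fact that the survival probability of an edge is a convex combination of the functions $(1-t)^k$. If both matroids are uniform of rank two on three elements, that probability is $1-t^2$, which is not even convex. Moreover, the greedy prefix can use up the rank of optimal elements without spanning any of them, which never happens for matchings.

We do not determine the optimal ratio. A substantial gap remains even for bipartite matching, where the upper bound of [2] is $0.7043$.

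### 1.2 Our Techniques

Our marking algorithm has three phases of equal length. The first marks with a probability that decreases continuously from $\frac12$ to $0$. The second replaces marked elements as in [6]. The third is unrestricted Greedy, which recovers value from optimal elements whose rank was used up without their being spanned.

We prove a Sampling Lemma that allows unequal marking probabilities and covers these unspanned elements. It assigns optimal elements to elements of the greedy prefix, so we can account for gains element by element, as one would with vertices in a graph.

This accounting leaves a surplus or a deficit for each non-optimal element that Greedy picks, depending only on its arrival time. The deficits come after a larger total surplus. Since Greedy slows down over time, the surplus pays for them.

### 1.3 Further Related Work

For adversarial order, $\frac12$ is optimal already for bipartite matching [3]. The model of Theorem 3 is a time-stamped variant of the adversarial injections of Garg et al. [4]. When decisions can be revoked, $\frac23-\varepsilon$ is achievable for matroid intersection in random-order streams [8]. Subsampling a greedy matching is also used in two-pass streaming [10]. The name "online matroid intersection" is also used for a different model, in which whole parts of a partition matroid arrive together [7]. For the weighted problem, see [1] for recent secretary algorithms.

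## 2 Warmup: Online Bipartite Matching

This section is informal, and no proof depends on it.

Let $T$ be the greedy matching at time $\frac13$. Between times $\frac13$ and $\frac23$ we pick edges that join an endpoint of a marked edge to a vertex not covered by $T$. Give $\frac23$ of each such edge to its marked end and $\frac13$ to its other end.

Consider an optimal edge $xy$ in which $y$ is not covered by $T$, and $x$ is covered near time $0$ by an edge marked with probability $\frac12$. Then $x$ earns $\frac14$ in expectation from the first phase. If another edge takes $y$ in the second phase, $y$ earns $\frac13$.

Otherwise, with probability $\frac12$ the vertex $x$ is marked, and it then earns $\frac23$ in one of two ways. Another edge may take it. Or $xy$ arrives in the second phase with probability $\frac13$, and failing that is worth $\frac12$ in the third.

In every case $xy$ is worth $\frac7{12}$, whereas Greedy guarantees $\frac12$. Running the two algorithms with probabilities $\frac57$ and $\frac27$ gives $\frac{47}{84}$. The rest of the paper shows that no other kind of element does worse on average.

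## 3 Online Matroid Intersection

### 3.1 Definitions and Notation

For $i\in\{1,2\}$ let $\bar\imath=3-i$, and let $\mathrm{span}_i$ and $r_i$ be the span and rank in $\mathcal M_i$. Write $r_i(A\mid B)=r_i(A\cup B)-r_i(B)$. We call $A$ *independent over $B$* in $\mathcal M_i$ if $r_i(A\mid B)=|A|$.

Let $O$ be a fixed maximum common independent set, and let $t_e$ be the arrival time of $e$. Let $T_t$ be the set Greedy holds at time $t$, and put $T=T_{1/3}$. The *run without $e$* omits $e$ and keeps all other times and coins.

The algorithm has one parameter $\gamma\in(0,\frac1{14})$. Put

$$c=\tfrac12+\gamma,\qquad \lambda=12\gamma,\qquad q=1-\lambda,\qquad a=1-(1-14\gamma)^{1/7},\qquad u=\tfrac{1-3a}{4}.$$

We assume throughout that

$$\gamma\le u\le 3\gamma, \tag{1}$$

which in particular gives $a<\frac13$. For $t\in[0,\frac13]$ define

$$P(t)=\max\Big\{0,\ \tfrac37-\big(\tfrac37-6\gamma\big)(1-t)^{-7}\Big\},\qquad p(t)=\frac{P(t)}{\lambda},$$

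$$s(t)=\frac{\max\{0,t-a\}}{2(1-t)},\qquad h(t)=\tfrac12+\tfrac16P(t)-s(t).$$

The function $P$ decreases from $6\gamma$ to $0$ on $[0,a]$ and then vanishes. The function $s$ vanishes on $[0,a]$ and then increases to $s(\frac13)=u$. Hence $h$ is nonincreasing, $h(0)=c$ and $h(\frac13)=\frac12-u$. Since $P$ and $s$ are never both positive, (1) gives

$$\tfrac12P(t)+s(t)\le3\gamma,\qquad \tfrac16P(t)+s(t)\le u. \tag{2}$$

Theorem 1 uses $\gamma=\frac5{84}$. Then $\lambda=\frac57$ and $p(t)=\max\{0,(6-(1-t)^{-7})/10\}$.

### 3.2 The Algorithm

With probability $q$ we run Greedy. With probability $\lambda$ we run the following algorithm.

> **Three-Phase.** Start with $S=N_1=N_2=C=\emptyset$.
>
> **Phase (a), times $[0,\frac13]$.** Simulate Greedy. When it selects $e$, toss an independent coin. With probability $p(t_e)$ mark $e$, and otherwise pick $e$ into $S$.
>
> **Phase (b), times $(\frac13,\frac23]$.** Pick $e$ into $N_i$ if $e\in\mathrm{span}_i(T)$, the set $T\cup N_i+e$ is independent in $\mathcal M_{\bar\imath}$, and $S\cup N_i+e$ is independent in $\mathcal M_i$.
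>
> **Phase (c), times $(\frac23,1]$.** Pick $e$ into $C$ if $S\cup N_1\cup N_2\cup C+e$ is independent in both matroids.

In $\mathcal M_i$, the set $S\cup N_i$ is independent and lies in $\mathrm{span}_i(T)$, while $N_{\bar\imath}$ is independent over $T$. So the output is a common independent set.

In Phase (b), two queries on $T+e$ determine the only possible index $i$, and two more decide whether to pick $e$. The other phases use two queries per element. On a bipartite graph, Phase (b) picks every feasible edge with exactly one endpoint covered by $T$, so the two sides need not be known.

An element that is neither picked nor marked leaves the state unchanged. We use this fact repeatedly.

### 3.3 Hastiness Property

Let

$$W=T\cap O,\qquad J=T\setminus O,\qquad O'=O\setminus T.$$

For $e\in O'$, let $\tau_e$ be the first time $t\le\frac13$ at which $T_t$ spans $e$ in one of the matroids. If there is none, put $\tau_e=\frac13$. The *history* $\mathcal H$ consists of $T$ and the arrival times of all elements outside $O'$.

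The history is as given exactly when the times outside $O'$ are as given and $t_e>\tau_e$ for all $e\in O'$. Therefore:

**Fact 4.** *Given $\mathcal H$, the times $t_e$ for $e\in O'$ are independent, and $t_e$ is uniform on $(\tau_e,1]$.*

The next lemma says that it suffices to collect $h(\tau_e)$ for each $e\in O'$.

**Lemma 5 (Hastiness Lemma).**
$$\mathbb E\Big[\sum_{e\in W}\big(1-P(t_e)\big)+\sum_{e\in O'}h(\tau_e)\Big]=c\,|O|.$$

*Proof.* Fix $e\in O$ and all other times. Let $\tau$ be defined like $\tau_e$, but in the run without $e$. If $t_e<\tau$, then $e\in W$. If $t_e>\tau$, then $e\in O'$ and $\tau_e=\tau$. So $e$ contributes

$$\psi(\tau)=\int_0^\tau(1-P(t))\,dt+(1-\tau)h(\tau)$$

in expectation. On $(0,a)$ we have $(1-\tau)P'=7P-3$, so $\psi'=\frac12-\frac76P+\frac16(7P-3)=0$. On $(a,\frac13)$ we have $(1-\tau)h=\frac12(1+a)-\tau$, so again $\psi'=0$. Thus $\psi(\tau)=\psi(0)=c$. ∎

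Only the following lemma needs the elements outside $O$ to arrive at random.

**Lemma 6.** *There is a nonincreasing function $\rho\ge0$ such that, for every bounded measurable $G$,*
$$\mathbb E\sum_{b\in T_1\setminus O}G(t_b)=\int_0^1G(t)\rho(t)\,dt.$$

*Proof.* For $b\notin O$, let $\rho_b(t)$ be the probability that $b$ is unspanned in both matroids at time $t$ in the run of Greedy without $b$. This is nonincreasing in $t$, and it is the probability that Greedy picks $b$ given $t_b=t$. Take $\rho=\sum_{b\notin O}\rho_b$. ∎

### 3.4 Proof that the Algorithm Works

Fix $\mathcal H$. Let $O^0$ be the set of elements of $O'$ that $T$ spans in neither matroid. These elements have $\tau_e=\frac13$.

For each $i$, choose a maximal set $B_i\subseteq O'$ that is independent over $T$ in $\mathcal M_i$, by scanning the elements of $O^0$ first. Partition $O'$ into the classes

$$I_0=B_1\cap B_2,\qquad X=O'\setminus(B_1\cup B_2),$$
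$$I_i=(B_{\bar\imath}\setminus B_i)\cap\mathrm{span}_i(T),\qquad D_i=(B_{\bar\imath}\setminus B_i)\setminus\mathrm{span}_i(T)\qquad(i=1,2).$$

The sets $D_i$ contain elements whose rank is used up although they are not spanned. Put $Z=I_0\cup D_1\cup D_2$, which is a subset of $O^0$.

We have $B_i\cap O^0=I_0\cup D_{\bar\imath}$ and $B_i\setminus O^0=I_{\bar\imath}$. The scanning order therefore gives

$$D_i\subseteq\mathrm{span}_i(T\cup I_0\cup D_{\bar\imath}),\qquad I_{\bar\imath}\text{ is independent over }T\cup Z\text{ in }\mathcal M_i. \tag{3}$$

Also $|T|+|B_i|=r_i(T\cup O')\ge|O|$, so

$$|I_i\cup D_i\cup X|=|O'\setminus B_i|\le|J|. \tag{4}$$

We now state the two main lemmas, one for each algorithm. They are proved in Section 4.

**Lemma 7.** *For $i=1,2$ there are a random set $L_i\subseteq I_i$ and a random injection $\varphi_i:I_i\cup D_i\cup X\to J$ such that $t_{\varphi_i(e)}\le\tau_e$ for all $e\in I_i\setminus L_i$ and the following holds. With $p_i(e)=p(t_{\varphi_i(e)})$, and expectations conditioned on $\mathcal H$,*

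$$\mathbb E\big[|N_1|+|N_2|+|C|\big]\ \ge\ \frac{|I_0|}3+\sum_{i=1}^2\mathbb E\Big[\frac23\sum_{e\in I_i\setminus L_i}p_i(e)+\frac13\sum_{e\in D_i}p_i(e)+\frac{|L_i|}3\Big].$$

For the second lemma, put

$$w_0=h(\tfrac13)-\tfrac\lambda3=\tfrac12-u-4\gamma,\qquad \Delta=\max\{0,2w_0-q\}=\max\{0,4\gamma-2u\}.$$

By (1) and $\gamma<\frac1{14}$, we have $0<w_0<q$ and $c-\Delta\ge h(\frac13)$. For $t\in[\frac13,1)$ let

$$w(t)=\max\Big\{0,\ q-\frac{2(q-w_0)}{3(1-t)}\Big\},$$

and let $w(1)=0$. This function is nonincreasing, starts at $w_0$, and satisfies

$$q\,(t-\tfrac13)+(1-t)\,w(t)\ge\tfrac23w_0. \tag{5}$$

Finally, let $G(t)=2s(t)$ for $t\le\frac13$ and $G(t)=q-2w(t)$ for $t>\frac13$. This is the surplus or deficit mentioned in Section 1.2.

**Lemma 8.** *Let $V=T_1\setminus T$. With expectations conditioned on $\mathcal H$,*
$$q\,\mathbb E|V|\ \ge\ w_0|I_0|-\Delta\,|X\cap O^0|+\mathbb E\sum_{b\in V\setminus O}G(t_b).$$

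Let $\mathrm{ALG}$ be the size of the output of the combined algorithm.

**Lemma 9.** $\displaystyle \mathbb E[\mathrm{ALG}]\ge c\,|O|+\mathbb E\sum_{b\in T_1\setminus O}G(t_b).$

*Proof.* An element $b\in T$ is picked with probability $q+\lambda(1-p(t_b))=1-P(t_b)$. Hence, conditioned on $\mathcal H$,

$$\mathbb E[\mathrm{ALG}]=\sum_{b\in T}(1-P(t_b))+\lambda\,\mathbb E\big[|N_1|+|N_2|+|C|\big]+q\,\mathbb E|V|.$$

Apply Lemmas 7 and 8 to the last two terms. For $b\in J$, write

$$1-P(t_b)=G(t_b)+2v(t_b),\qquad\text{where } v(t)=\tfrac12-\tfrac12P(t)-s(t).$$

By (2), $v(t)\ge\frac12-3\gamma>0$. For each $i$, give one copy of $v(t_b)$ to $\varphi_i^{-1}(b)$ if that element exists, and discard the copy otherwise. Give each term of Lemmas 7 and 8 that is indexed by an element of $O'$ to that element.

The table shows what $e\in O'$ receives. Here $t$ and $t'$ are the arrival times of its images under the injections, and the bounds use (2) and $\lambda=12\gamma$.

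| class of $e$ | amount received | lower bound |
|---|---|---|
| $I_0$ | $\lambda/3+w_0$ | $h(\frac13)$ |
| $I_i\setminus L_i$ | $v(t)+\frac23P(t)=h(t)$ | $h(\tau_e)$, as $t\le\tau_e$ |
| $L_i$ | $v(t)+\lambda/3$ | $\frac12-3\gamma+4\gamma=c$ |
| $D_i$ | $v(t)+\frac13P(t)$ | $\frac12-u=h(\frac13)$ |
| $X\setminus O^0$ | $v(t)+v(t')$ | $1-6\gamma\ge c$ |
| $X\cap O^0$ | $v(t)+v(t')-\Delta$ | $c-\Delta\ge h(\frac13)$ |

Since $h\le c$ and $\tau_e=\frac13$ on $O^0$, every $e\in O'$ receives at least $h(\tau_e)$. Therefore

$$\mathbb E[\mathrm{ALG}\mid\mathcal H]\ \ge\ \sum_{e\in W}(1-P(t_e))+\sum_{e\in O'}h(\tau_e)+\mathbb E\Big[\sum_{b\in T_1\setminus O}G(t_b)\ \Big|\ \mathcal H\Big].$$

Take expectations and apply Lemma 5. ∎

**Proof of Theorem 1 and Corollary 2.** Take $\gamma=\frac5{84}$, so that $c=\frac{47}{84}$, $q=\frac27$ and $(1-a)^7=\frac16$. From $0.774^7<\frac16<0.775^7$ we get $0.225<a<0.226$. So $0.0805<u<0.082$, and (1) holds.

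Define $\sigma$ by
$$1-\sigma=\frac{4(q-w_0)}{3q}=\frac19+\frac{14}3u.$$
Then $\frac13<\sigma<0.514$. On $(\frac13,\sigma]$ we have $G(t)=-\frac27\cdot\frac{\sigma-t}{1-t}\le0$, and $G\ge0$ everywhere else. Since $\rho$ is nonincreasing and nonnegative,

$$\int_0^1G\rho\ \ge\ \rho(\tfrac13)\int_0^\sigma G.$$

The positive and negative parts of the last integral satisfy

$$\int_0^{1/3}G\ \ge\ \int_{0.226}^{1/3}\frac{t-0.226}{1-t}\,dt=0.774\ln(1.161)-\big(\tfrac13-0.226\big)>0.0082,$$

$$-\int_{1/3}^{\sigma}G\ \le\ \frac27\int_{1/3}^{0.514}\frac{0.514-t}{1-t}\,dt=\frac27\Big(0.514-\tfrac13+0.486\ln(0.729)\Big)<0.0078.$$

So $\int_0^1G\rho\ge0$, and Lemmas 6 and 9 give $\mathbb E[\mathrm{ALG}]\ge c|O|$. The corollary is the case of two partition matroids. ∎

**Proof of Theorem 3.** Take $\gamma=0.054$, so that $(1-a)^7=0.244$. From $0.815^7<0.244<0.82^7$ we get $0.111<u<0.115$. Thus (1) holds and $u\ge2\gamma$. The latter gives $2w_0\le q$, so $G\ge0$ on all of $[0,1]$.

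Lemma 9 and the statements it uses hold for any fixed times outside $O$. Hence $\mathbb E[\mathrm{ALG}]\ge0.554\,|O|$. ∎

## 4 Proofs of the Two Main Lemmas

All expectations in this section are conditioned on $\mathcal H$.

### 4.1 Three-Phase: Proof of Lemma 7

At the end of Phase (b), define the following, breaking ties by a fixed rule.

- $Q_i=N_i\cap I_i$.
- $K_i$ is a maximal subset of $I_i$ that is independent over $T\cup Z\cup N_i$ in $\mathcal M_{\bar\imath}$.
- $L_i=I_i\setminus(K_i\cup Q_i)$.
- $Y_i$ is a maximal subset of $K_i$ that is independent over $S\cup N_i$ in $\mathcal M_i$.
- $z_i=r_i(Z\mid S\cup N_i\cup Y_i)$.

The sets $K_i$ and $Q_i$ are disjoint. By (3), $I_i$ is independent over $T\cup Z$ in $\mathcal M_{\bar\imath}$, so

$$|Q_i|+|L_i|=|I_i|-|K_i|\le r_{\bar\imath}(N_i\mid T\cup Z). \tag{6}$$

The injections come from the next lemma, which is proved in Section 5.

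**Lemma 10 (Sampling Lemma).** *For each $i$ there is a random injection $\varphi_i:I_i\cup D_i\cup X\to J$ with $t_{\varphi_i(e)}\le\tau_e$ for all $e\in K_i\cup Q_i$, such that*

$$\mathbb E\big[|N_i|+|Y_i|\big]\ge\mathbb E\sum_{e\in K_i\cup Q_i}p_i(e),$$
$$\mathbb E\big[|N_i|+|Y_i|+z_i\big]\ge|I_0|+|D_{\bar\imath}|+\mathbb E\sum_{e\in K_i\cup Q_i\cup D_i}p_i(e).$$

We need three more claims. The first shows that many optimal elements remain usable at time $\frac23$. Let $A=S\cup N_1\cup N_2$.

**Claim 11.** *There is a set $Y_0\subseteq Z$, determined by $\mathcal H$, $S$, $N_1$ and $N_2$, such that $Y=Y_0\cup Y_1\cup Y_2$ is independent over $A$ in both matroids and*
$$|Y_0|\ge\sum_{i=1}^2\big(z_i-|N_i|+|Q_i|+|L_i|\big)-|Z|.$$

*Proof.* Work in $\mathcal M_i$. The set $R=S\cup N_i\cup Y_i$ is independent and lies in $\mathrm{span}_i(T)$. The set $N_{\bar\imath}$ is independent over $T$, and hence over $R$.

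Let $Z^i$ be a maximal subset of $Z$ that is independent over $R\cup N_{\bar\imath}$. By submodularity and (6),

$$|Z^i|=r_i(Z\mid R)+r_i(N_{\bar\imath}\mid R\cup Z)-|N_{\bar\imath}|\ \ge\ z_i+|Q_{\bar\imath}|+|L_{\bar\imath}|-|N_{\bar\imath}|.$$

The set $Y_{\bar\imath}\subseteq K_{\bar\imath}$ is independent over $T\cup Z\cup N_{\bar\imath}$, whose span contains $R\cup N_{\bar\imath}\cup Z^i$. So $Y_1\cup Y_2\cup Z^i$ is independent over $A$ in $\mathcal M_i$. Take $Y_0=Z^1\cap Z^2$ and use $|Y_0|\ge|Z^1|+|Z^2|-|Z|$. ∎

Call $e\in I_i$ *open* if it passes the tests of Phase (b) for index $i$ at time $\frac23$. Every element of $Y_i$ is open. Since $N_i$ only grows, an open element would have passed the tests at any time during Phase (b).

**Claim 12.** $\mathbb E|Q_i|\ge\frac12\mathbb E|Y_i|$.

*Proof.* Fix $e\in I_i$, the coins, and all times except $t_e$. If $e\in Y_i$, then $e$ was not picked in Phase (b). So $e$ is open in the run without $e$, and $t_e\notin(\frac13,\frac23]$. Conversely, if $e$ is open in that run and $t_e\in(\frac13,\frac23]$, then $e\in Q_i$.

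By Fact 4, $\Pr[t_e\in(\frac13,\frac23]]\ge\frac13$. Hence $\Pr[e\in Q_i]\ge\frac12\Pr[e\in Y_i]$. Sum over $e$. ∎

**Claim 13.** $\mathbb E|C|\ge\frac12\mathbb E|Y|$.

*Proof.* Condition also on the coins and on $N_1,N_2$ with their arrival times. This fixes $Y$ and the state of the algorithm at all times up to $\frac23$. For an element of $O'$ outside $N_1\cup N_2$, the conditioning only excludes the times at which it would have been picked. These are separate conditions on the individual times. So the times remain independent, and each is uniform on its allowed set.

For $e\in Y_0$ the allowed set is $(\frac13,1]$, since Phase (b) never picks from $O^0$. For $e\in Y_i$ it is $(\tau_e,\frac13]\cup(\frac23,1]$, since $e$ is open. In both cases $\Pr[t_e>\frac23]\ge\frac12$.

For $e\in Y$, let $\chi_e$ be the number of matroids in which $A\cup C$ spans $e$. Since $Y$ is independent over $A$ in both matroids, $\sum_{e\in Y}\chi_e\le2|C|$. It remains to show that $\mathbb E\chi_e\ge1$. Fix all times except $t_e$, and consider the run without $e$.

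- If that run ends with $e$ spanned in some matroid, then $\chi_e\ge1$. Indeed, the true run either picks $e$ or coincides with it.
- Otherwise the true run picks $e$ whenever $t_e>\frac23$, and then $\chi_e=2$. So $\mathbb E\chi_e\ge1$. ∎

We can now prove Lemma 7. By Claim 13, $\mathbb E|C|\ge\mathbb E\big[\frac12|Y_1|+\frac12|Y_2|+\frac13|Y_0|\big]$. Claims 11 and 12 then give

$$\begin{aligned}
\mathbb E\big[|N_1|+|N_2|+|C|\big]
&\ge\sum_i\mathbb E\Big[\tfrac23|N_i|+\tfrac12|Y_i|+\tfrac13|Q_i|+\tfrac13z_i+\tfrac13|L_i|\Big]-\tfrac13|Z|\\
&\ge\frac13\sum_i\mathbb E\Big[\big(|N_i|+|Y_i|\big)+\big(|N_i|+|Y_i|+z_i\big)+|L_i|\Big]-\tfrac13|Z|.
\end{aligned}$$

Substitute the two inequalities of Lemma 10. Since $K_i\cup Q_i=I_i\setminus L_i$ and $2|I_0|+|D_1|+|D_2|-|Z|=|I_0|$, Lemma 7 follows. ∎

### 4.2 Greedy: Proof of Lemma 8

For $e\in I_0\setminus V$, let $\kappa_e>\frac13$ be the first time $t$ at which $T_t$ spans $e$ in one of the matroids. Such a time exists because Greedy refuses $e$.

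Fix $e\in I_0$ and all other times. Let $\kappa$ be the corresponding time in the run without $e$, with $\kappa=1$ if $e$ is never spanned. By Fact 4, $t_e$ is uniform on $(\frac13,1]$. If $t_e<\kappa$ then $e\in V$, and otherwise $\kappa_e=\kappa$. So (5) gives

$$\mathbb E\Big[q\,|V\cap I_0|+\sum_{e\in I_0\setminus V}w(\kappa_e)\Big]\ge w_0|I_0|. \tag{7}$$

Let $V_t=T_t\setminus T$. The elements of $I_0\setminus V$ in $\mathrm{span}_i(T_t)$, together with $V_t\cap B_i$, form a subset of $B_i$. In $\mathcal M_i/T$ this subset is independent and is spanned by $V_t$. Hence $T_t$ spans at most $|V_t\setminus B_i|$ elements of $I_0\setminus V$ in $\mathcal M_i$.

This holds for every $t$ and both $i$. Since $w$ is nonnegative and nonincreasing,

$$\sum_{e\in I_0\setminus V}w(\kappa_e)\le\sum_{b\in V\setminus I_0}k_b\,w(t_b),\qquad\text{where }k_b=|\{i:b\notin B_i\}|.$$

Together with (7), this gives

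$$q\,\mathbb E|V|\ge w_0|I_0|+\mathbb E\sum_{b\in V\setminus I_0}\big(q-k_b\,w(t_b)\big).$$

If $b\notin O$, then $k_b=2$ and the summand is $G(t_b)$. If $b\in O$, then $b\in O^0$, because Greedy picked it after time $\frac13$. There are two cases. If $b\in D_1\cup D_2$, the summand is at least $q-w_0\ge0$. If $b\in X\cap O^0$, it is at least $q-2w_0\ge-\Delta$. ∎

## 5 Sampling Lemma

We prove Lemma 10 by deferring the coin tosses, as in [6]. Fix $i$, all arrival times, and the coins of $W$. The coins of $J$ remain independent. Ranks and spans refer to $\mathcal M_i$ unless stated otherwise.

### 5.1 Revealing the Coins

We maintain the set $U\subseteq J$ of elements whose coins are unrevealed, and a set $F$ of tested elements. Initially $U=J$ and $F=\emptyset$. Write

$$H=W\cup(S\setminus U)\cup F.$$

The set $H$ is determined by the revealed coins. We maintain the invariant

$$U\text{ is independent over }H,\qquad T\subseteq\mathrm{span}(H\cup U). \tag{8}$$

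To *test* an element $e\in\mathrm{span}(T\cup F)$, repeat the following step while $e\notin\mathrm{span}(H)$. In $\mathcal M_i/H$, the set $U+e$ contains a circuit through $e$ and some $b\in U$. Reveal the coin of $b$ and remove $b$ from $U$.

- If $b\in S$, then $b$ joins $H$.
- If $b$ is marked, add $e$ to $F$. This ends the loop.

Both cases preserve (8), the second by the exchange property. When the loop ends, add $e$ to $F$ if it is not already there.

Let $\mu$ be the number of revealed elements that are marked. Each element is chosen for revealing before its coin is seen. So at each of the two stopping points below,

$$\mathbb E\mu=\mathbb E\sum_{b\in J\setminus U}p(t_b). \tag{9}$$

By (8), $r(H)+|U|=r(T\cup F)$ and $r(W\cup S\cup F)=r(H)+|S\cap U|$. Therefore

$$r(F\mid S)\ \ge\ r(F\mid W\cup S)=r(T\cup F)-|U\setminus S|-|W\cup S|=r(F\mid T)+\mu. \tag{10}$$

### 5.2 Proof of the Sampling Lemma

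**First stage.** Simulate Phase (b) for index $i$, which does not depend on $N_{\bar\imath}$. Suppose an arriving $e$ lies in $\mathrm{span}(T)$ and $T\cup N_i+e$ is independent in $\mathcal M_{\bar\imath}$. Test $e$.

Now $N_i+e\subseteq F$. By (8), $S\cup N_i+e$ is independent if and only if $(S\setminus U)\cup N_i+e$ is. So the algorithm's decision on $e$ is determined by the revealed coins. It follows that $N_i$, $Q_i$ and $K_i$ are determined by the revealed coins too.

At the end of the phase, test all elements of $K_i$, and let $J_1=J\setminus U$. Every element tested so far is spanned by $S\cup N_i\cup Y_i$. Thus (9) and (10) give

$$\mathbb E\big[|N_i|+|Y_i|\big]\ge\mathbb E\sum_{b\in J_1}p(t_b). \tag{11}$$

For $t\le\frac13$, let $E_t=\{e\in K_i\cup Q_i:\tau_e\le t\}$. No element of $I_i$ is spanned by $T$ in $\mathcal M_{\bar\imath}$, so $E_t\subseteq\mathrm{span}(T_t)$. The set $E_t\cup(W\cap T_t)$ lies in $O\cap H$, so it is independent. By (8) it stays independent when $U\cap T_t$ is added, and the union lies in $\mathrm{span}(T_t)$. Hence

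$$|E_t|\le|T_t|-|W\cap T_t|-|U\cap T_t|=|J_1\cap T_t|.$$

By processing the elements in increasing order of $\tau_e$, we obtain an injection $\varphi_i:K_i\cup Q_i\to J_1$ with $t_{\varphi_i(e)}\le\tau_e$. With (11), this proves the first inequality of the lemma.

**Second stage.** Add $B=I_0\cup D_{\bar\imath}$ to $F$ without revealing any coin. This preserves (8), because $B$ is independent over $T$ and previously $H\cup U\subseteq\mathrm{span}(T)$. By (3) we may now test all elements of $D_i$. Do so, and let $J_2=J\setminus U$, which contains $J_1$.

Now $r(F\mid T)=|B|$, and $F$ is spanned by $S\cup N_i\cup Y_i\cup Z$. So (9) and (10) give

$$\mathbb E\big[|N_i|+|Y_i|+z_i\big]\ge|I_0|+|D_{\bar\imath}|+\mathbb E\sum_{b\in J_2}p(t_b). \tag{12}$$

The set $W\cup K_i\cup Q_i\cup Z$ lies in $O\cap H$, so by (8) its union with $U$ is independent. This union lies in $\mathrm{span}(T\cup B)$, which has rank $|T|+|B|$. Hence $|K_i\cup Q_i|+|D_i|\le|J_2|$.

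We can therefore extend $\varphi_i$ injectively so that it maps $D_i$ into $J_2$. Then (12) gives the second inequality. Finally, (4) lets us extend $\varphi_i$ injectively to $L_i\cup X$. Averaging over the arrival times and the coins of $W$ completes the proof. ∎
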